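\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Nt}{\widetilde N}

\begin{document}

\title{Counting Cycles in Valued Constraint Graphs\\ to Bound the Length of Local Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kaznatcheev, Cohen, and Jeavons proved that binary Boolean valued constraints on a tree allow only quadratically many improving moves in succession. Here we extend their theorem to all constraint graphs.

Consider graphs with $n$ vertices, maximum degree at most $\Delta\ge 2$, and at most $k$ independent cycles, where $1\le k\le n$. We show that the greatest possible length of a sequence of improving moves is
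\[
\min\{\sqrt{k},\sqrt{\Delta},n/k\}^{k}\; n^2
\]
up to a factor $2^{O(k)}$ in either direction. The upper bound holds for all constraint weights and every choice of improving moves. The matching examples are cactus graphs of pathwidth two, built from ill-conditioned matrices.

In particular, the quadratic bound survives the addition of any fixed number of edges to a tree. When degrees are unrestricted, the worst case is polynomial exactly when $k=O(\log n/\log\log n)$, and subexponential exactly when $k=o(n)$.
\end{abstract}

\section{Introduction}

A local search algorithm makes small changes to a solution for as long as they improve an objective. The same process is a standard model of adaptation on a fitness landscape \citep{Wright}. The rule that selects the next change is often unknown, so it is useful to have conditions under which \emph{every} sequence of improving moves, or \emph{ascent}, is short. Some condition is needed, since ascents can be exponentially long even for sums of pairwise interactions between Boolean variables \citep{SY}.

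\citet{KCJ} looked for such conditions in the \emph{constraint graph}, which records the pairs of variables that interact. Their main theorem says that on a tree with $n$ vertices every ascent has at most $\binom{n+1}{2}$ steps. Quadratic bounds are also known for maximum degree two \citep{KazThesis,HHH} and, in the special case of \textsc{Max-Cut}, for maximum degree three \citep{Poljak}.

Several natural ways of being close to a tree have turned out not to help. Adapting a construction of \citet{MT}, \citet{KCJ} found exponential ascents at pathwidth two and degree three. Even steepest ascent can be exponential there \citep{KVA}, and at pathwidth three so can all ascents from a given assignment \citep{KV}. \citet{Windmill} obtained an exponential ascent from triangles sharing one vertex, a graph that becomes a forest when that vertex is deleted. On the positive side, a small vertex cover gives bounds for the shortest ascent \citep{Windmill} and for steepest and random ascents \citep{KazVC}. We know of no earlier polynomial bound on all ascents that covers every tree with one extra edge.

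In this paper we measure the distance from a forest by the number $k$ of \emph{edges} that must be deleted, and determine the worst case in terms of $n$, $k$ and the maximum degree, up to a factor $2^{O(k)}$ (Theorem~\ref{thm:main}). In the earlier sparse constructions each cycle multiplies the length of an ascent by a constant. We find that the true multiplier can be of order $\sqrt{k}$, and no larger. The reason is that a long cycle can serve as a counter, and one vertex can update many counters at once.

Section~\ref{sec:turns} introduces a way of accounting for the flips in an ascent, and reduces the problem to $O(k)$ vertices (Proposition~\ref{prop:core}). We then bound the flips of those vertices twice: by determinants in Section~\ref{sec:det} (Theorem~\ref{thm:det}), and by counting states in Section~\ref{sec:count} (Theorem~\ref{thm:count}). Section~\ref{sec:lower} builds examples that match the smaller of the two bounds (Example~\ref{ex:cactus}). Section~\ref{sec:thresholds} derives the thresholds for quadratic, polynomial and subexponential behaviour (Theorem~\ref{thm:thresholds}).

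\section{Background, Notation, and the Main Theorem}

A \textbf{binary Boolean VCSP instance} consists of Boolean variables and of integer-valued \textbf{constraints}, each depending on at most two variables. Its \textbf{fitness function} $f$ is the sum of the constraints. Its \textbf{constraint graph} $G=(V,E)$ has the variables as vertices, with an edge wherever there is a non-zero binary constraint. An \textbf{ascent} is a sequence of assignments in which each step flips one variable and strictly increases $f$. Its length is the number of steps.

The \textbf{cyclomatic number} of a graph is $|E|-|V|$ plus the number of components. It equals the least number of edges whose deletion leaves a forest, and it does not increase on passing to a subgraph.

\begin{definition}
Let $L(n,k,\Delta)$ be the greatest length of an ascent in a binary Boolean VCSP instance whose constraint graph has at most $n$ vertices, cyclomatic number at most $k$, and maximum degree at most $\Delta$.
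\end{definition}

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that, for all integers $1\le k\le n$ and $\Delta\ge2$,
\[
(c\mu)^k\,n^2\;\le\;L(n,k,\Delta)\;\le\;(C\mu)^k\,n^2,
\qquad\text{where }\mu=\min\{\sqrt{k},\sqrt{\Delta},n/k\}.
\]
\end{theorem}

All constants hidden in $O(\cdot)$ in the proof are absolute. We write the values of the variables as $s_v\in\{-1,1\}$, so that
\[
f(s)=\text{constant}+\sum_{v\in V}\eta_vs_v+\sum_{uv\in E}J_{uv}s_us_v .
\]
Any integer coefficients define an instance. We delete edges with $J_{uv}=0$, and call $w_e=|J_e|>0$ the \textbf{weight} of $e$. An edge $uv$ carries a \textbf{wall} if $J_{uv}s_us_v<0$. Flipping $v$ removes every wall at $v$ and creates a wall on every other edge at $v$. Put $\sigma_e=1$ if the flip removes a wall from $e$, and $\sigma_e=-1$ if it creates one. If $s_v$ is the value before the flip, the change in fitness is
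\begin{equation}\label{eq:gain}
2\Big(\sum_{e\ni v}\sigma_ew_e-\eta_vs_v\Big).
\end{equation}

\section{Turns}\label{sec:turns}

Fix an instance and an ascent, and let $N_v$ be the number of flips of $v$. \citet{KCJ} trace a flip back to a flip of a neighbour that encouraged it. We use a numerical version of this idea, in which the unary terms are cancelled by taking flips in pairs.

\begin{definition}
A \textbf{turn} of $v$ is a pair of successive flips of $v$; other variables may flip in between. Its \textbf{date} is the step of its second flip. Its \textbf{type} is the vector $a\in\{-1,0,1\}^E$ in which $a_e$ is the average of $\sigma_e$ over the two flips for $e\ni v$, and is zero elsewhere. The turn \textbf{takes} from $e$ if $a_e=1$ and \textbf{gives} to $e$ if $a_e=-1$. Let $T(v,e)$ be the number of turns of $v$ that take from $e$.
\end{definition}

A variable that flips at all has $N_v-1$ turns. For illustration, if two walls pass through a vertex of a path from left to right, the resulting turn takes from the left edge and gives to the right edge.

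\begin{proposition}\label{prop:turns}
Turns have the following properties.
\begin{enumerate}
\item Every type satisfies $\sum_e w_ea_e>0$. In particular, $N_v\le1+\sum_{e\ni v}T(v,e)$.
\item For every edge $e=uv$ we have $T(u,e)+T(v,e)\le\min\{N_u,N_v\}$.
\item For every edge $e$ and interval of steps, the entries $a_e$ of the turns dated in that interval have a sum between $-3$ and $3$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), add Equation~\ref{eq:gain} over the two flips. The unary terms cancel. It follows that every turn takes from some edge.

For (2), if a turn of $u$ takes from $e$, then $v$ creates a wall on $e$ between its two flips. So at least $T(u,e)$ flips of $v$ create a wall on $e$. At least $T(v,e)$ flips of $v$ remove one. The sum is therefore at most $N_v$, and by symmetry at most $N_u$.

For (3), the signs $\sigma_e$ alternate along the flips of the two ends of $e$, taken in order of time. Their sum over the interval is thus $0$ or $\pm1$. At either end, replacing the signs by averages of successive signs changes the sum by at most $1$, by telescoping.
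\end{proof}

\begin{proposition}\label{prop:tree}
If $X\subseteq V$ induces a tree and $x\in X$, then
\[
N_x\le|X|+\sum_{e=yz:\ y\in X,\ z\notin X}T(y,e).
\]
\end{proposition}

\begin{proof}
Root the tree at $x$ and add the inequalities $N_y\le1+\sum_eT(y,e)$ over $y\in X$. By Proposition~\ref{prop:turns}(2), the two terms for the edge from $y\ne x$ to its parent total at most $N_y$. Now cancel $N_y$ for every $y\neq x$.
\end{proof}

In particular, a variable in a tree component flips at most $n$ times. The flips within any one component form an ascent of that component. So until we combine the upper bounds at the end of Section~\ref{sec:count}, we assume that \emph{$G$ is connected, with at most $n$ vertices, maximum degree at most $\Delta$, and cyclomatic number between $1$ and $k\le n$.} Then $|E|\le 2n$.

\begin{definition}
The \textbf{core} of $G$ is what remains after repeatedly deleting vertices of degree one. Let $d_v$ denote degree in the core. The \textbf{branch vertices} are those with $d_v\ge3$; if the core is a cycle, we choose one of its vertices as the branch vertex. They cut the core into paths, possibly closed, called \textbf{threads}. A turn of a core vertex is \textbf{exceptional} if it takes from an edge outside the core, and \textbf{regular} otherwise.
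\end{definition}

Since $\sum_v(d_v-2)\le2k-2$ over the core, there are at most $2k$ branch vertices and at most $3k$ threads, and every $d_v$ is at most $2k$.

\begin{proposition}\label{prop:core}
The following hold.
\begin{enumerate}
\item There are at most $n$ exceptional turns.
\item For a regular turn, the sum of $w_ea_e$ over core edges is positive. If $d_v=2$ and a regular turn of $v$ gives to one core edge, then it takes from the other, which is strictly heavier. Thus, when $d_v=2$, the two core entries have a non-negative sum.
\item If a subpath of a thread joins $u\ne v$, with end edges $e\ni u$ and $e'\ni v$, then $T(u,e)+T(v,e')\le\min\{N_u,N_v\}+n$.
\item Every variable flips at most $n+2\max_bN_b$ times, where $b$ ranges over branch vertices.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), let $X$ be a tree hanging from a core vertex $u$ by the edge $e=ux$. Propositions~\ref{prop:turns}(2) and~\ref{prop:tree} give $T(u,e)\le N_x-T(x,e)\le|X|$, and these trees are disjoint.

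Part (2) follows from Proposition~\ref{prop:turns}(1), because the omitted entries are non-positive.

For (3), a single edge is covered by Proposition~\ref{prop:turns}(2). Otherwise write $e=ux$ and $e'=x'v$, and let $X$ consist of the interior of the path and the trees hanging from it. Then
\[
T(u,e)\le N_x-T(x,e)\le n+T(x',e')\le n+N_v-T(v,e'),
\]
and the same holds with the ends exchanged.

For (4), deleting the branch vertices leaves trees, each attached to branch vertices by at most two edges. Apply Propositions~\ref{prop:tree} and~\ref{prop:turns}(2).
\end{proof}

\section{A Determinant Bound}\label{sec:det}

The aim of this section is the following bound.

\begin{theorem}\label{thm:det}
Every branch vertex flips at most $2^{O(k)}D^{k/2}\,n$ times, where $D=\min\{k,\Delta\}$.
\end{theorem}

We will encode the turns by integer vectors that lie in an open half-space and yet have a small sum. Cramer's rule and Hadamard's inequality limit the number of such vectors, at a price of about $\sqrt D$ for each dimension. There may be up to $6k$ dimensions, so we need to show that all but $k$ of them are cheaper. The next definition describes the cheap ones.

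\begin{definition}
In a list $a_1,\dots,a_t\in\mathbb Z^m$, the index $q$ is \textbf{marked} if some $\varphi\in\{-1,0,1\}^m$ satisfies $\varphi\cdot a_p=0$ for all $p<q$, $\varphi\cdot a_q\ne0$, and $|\varphi\cdot a_p|\le2$ for all $p$.
\end{definition}

\begin{proposition}\label{prop:linear}
Let $a_1,\dots,a_t\in\mathbb Z^m$ have rank $r$ and Euclidean norms at most $\nu$, and suppose that some $W\in\mathbb R^m$ has $W\cdot a_q>0$ for all $q$. Let $\lambda_1,\dots,\lambda_t>0$ satisfy $\|\sum_q\lambda_qa_q\|_1\le M$. Suppose the list is cut into consecutive blocks, with numbers $\rho_i\ge1$ such that $\lambda_q\le\rho_i\lambda_j$ whenever $j$ is in block $i$ and $q$ is in block $i$ or a later block. Then, for any set $S$ of marked indices,
\[
\sum_q\lambda_q\le6^t\,M\,\Big(\prod_i\rho_i\Big)\,\nu^{\,r-|S|}\prod_{q\in S}\|a_q\|_2 .
\]
\end{proposition}

\begin{proof}
Let $B$ be the set of $q$ for which $a_q$ is outside the span of its predecessors. Then $|B|=r$ and $S\subseteq B$. Put $\nu_q=\|a_q\|_2$ for $q\in S$, $\nu_q=\nu$ for $q\in B\setminus S$, and $\nu_q=1$ for $q\notin B$. Let $V_p$ be the volume, within their span, of the parallelepiped generated by the $a_q$ with $q\in B$ and $q\le p$, with $V_0=1$. Define
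\[
\Psi_p=\frac{\nu_1\cdots\nu_p}{V_p},\qquad R_p=M+\sum_{q>p}\lambda_q .
\]
The sequence $\Psi_p$ is non-decreasing and $\Psi_0=1$. Also $V_t\ge1$, since $V_t^2$ is a non-zero integer Gram determinant.

\medskip\noindent\textbf{Claim:} If $p$ is the last index of a block, then there is a block $i$, with first index $p'+1\le p$, such that $R_{p'}\Psi_{p'}\le6^{p-p'}\rho_iR_p\Psi_p$.

\medskip
Let $y=\sum_{q\le p}\lambda_qa_q$. This is the whole sum minus the terms with $q>p$. Since $\nu\ge1$, we have $\|y\|_2\le\nu R_p$. Also $|\varphi\cdot y|\le2R_p$ for any $\varphi$ that witnesses a marked index.

Write $y=\sum_{q\le p}c_qa_q$ with $c_q=0$ for $q\notin B$. Some $j\in B$ with $j\le p$ has $c_j\ge\lambda_j$, since otherwise the two expressions for $y$ would give different values of $W\cdot y$. Take $i$ to be the block containing $j$, and put $X=R_p\Psi_p/\Psi_{p'}\ge R_p$.

We bound $c_q$ for $p'<q\le p$. If $q\in B\setminus S$, replace $a_q$ by $y$ in the parallelepiped. Hadamard's inequality gives
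\[
|c_q|\,V_p\le V_{p'}\,R_p\,\nu_{p'+1}\cdots\nu_p,
\]
so $|c_q|\le X$. If $q\in S$, apply its witness $\varphi$ to $y$. As $\varphi\cdot a_q$ is a non-zero integer,
\[
|c_q|\le2X+2\sum_{q<l\le p}|c_l| .
\]
Hence $X+\sum_{q\le l\le p}|c_l|$ at most triples each time $q$ decreases by one, and $\lambda_j\le c_j\le3^{p-p'}X$. Therefore
\[
R_{p'}\le R_p+(p-p')\rho_i\lambda_j\le6^{p-p'}\rho_iX,
\]
which proves the claim.

Apply the claim repeatedly, starting at $p=t$ and ending at $0$. No block is chosen twice, so $R_0\le6^t(\prod_i\rho_i)M\Psi_t$, as required.
\end{proof}

To obtain suitable vectors, we need a single weight for each path of the core.

\begin{definition}
In each thread whose end edges have weights $\alpha>\beta$, choose an interior vertex whose core edge on the $\alpha$ side is strictly heavier than its other core edge. The chosen vertices and the branch vertices are the \textbf{nodes}. They cut the core into \textbf{links}; a closed link is a \textbf{loop}. For a link $\ell$ at a node $u$, let $P(u,\ell)$ count the regular turns of $u$ that take from an edge of $\ell$. Put $\Nt_u=N_u+n$.
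\end{definition}

The nodes and links form a connected multigraph with cyclomatic number at most $k$ and with $m\le6k$ links. Summing over nodes, $\sum_ud_u=2m$. Proposition~\ref{prop:core} gives
\begin{align}
\Nt_u&\le3n+\sum_{\ell\ni u}P(u,\ell), \label{eq:supply}\\
P(u,\ell)+P(v,\ell)&\le\min\{\Nt_u,\Nt_v\}\quad\text{if $\ell$ joins $u\ne v$.} \label{eq:share}
\end{align}

\begin{proposition}\label{prop:rows}
Each node $u$ can be given at most $2d_u+1$ vectors in $\mathbb Z^m$, called its \textbf{rows}, with positive real \textbf{multiplicities}, such that:
\begin{enumerate}
\item Some $W$ has $W\cdot a>0$ for every row $a$. A row of $u$ is zero outside the links at $u$. Its entries have absolute value at most $2$ on loops and at most $1$ elsewhere.
\item The multiplicities at $u$ sum to the number of regular turns of $u$. The sum of all rows, weighted by multiplicity, has $1$-norm at most $5mn$.
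\item Any row, of any node, that is non-zero on a link at $u$ has multiplicity at most $\Nt_u$.
\item If $\ell$ is not a loop and $P(u,\ell)>0$, then some row of $u$ is non-zero on $\ell$ and has multiplicity at least $P(u,\ell)/(2d_u+1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each regular turn of a node, form a vector by summing the entries of its type along each link. Let $W_\ell$ be the weight of an end edge of $\ell$ at a branch vertex; if there are two such edges, their weights agree. Each vector has positive product with $W$. At a branch vertex this is Proposition~\ref{prop:core}(2). At any other node, positivity depends only on which of its two weights is larger, and $W$ preserves that comparison.

Fix a link $\ell$. By Proposition~\ref{prop:turns}(3), the entries of all turns on the edges of $\ell$ total at most $3n$. Regular turns of interior vertices contribute non-negatively, and exceptional turns contribute at least $-2n$. So the $\ell$-entries of our vectors total at most $5n$. If this total is negative, raise negative $\ell$-entries one unit at a time until it is zero. Do this for every link. Positive entries are unchanged, and products with $W$ remain positive.

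For a link $\ell$ joining $u\ne v$, the positive entries total $P(u,\ell)+P(v,\ell)\le\Nt_u$, by Equation~\ref{eq:share}. The negative entries now total no more than this in absolute value.

Finally, at each node $u$, associate with each vector $a$ the point $(a^+,a^-,1)$ formed from its positive and negative parts. These points lie in a space of dimension at most $2d_u+1$. By Carath\'eodory's theorem for cones, their sum is a positive combination of at most $2d_u+1$ of them. Take the corresponding vectors as the rows of $u$, and the coefficients as multiplicities. The number of turns and the positive and negative totals on each link are preserved, which gives (2), (3) and (4). For a loop at $u$, (3) holds because only rows of $u$ can be non-zero on it.
\end{proof}

Next we give each node, as far as possible, a link of its own from which it often takes. We allow an extra choice $\bot$, and put $P(u,\bot)=3n$.

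\begin{proposition}\label{prop:assign}
Each node $u$ can be assigned a choice $\pi(u)$, either $\bot$ or a link at $u$, and a number $\theta_u\in(0,1]$, so that no link is chosen twice and
\[
\theta_u\Nt_u\le P(u,\pi(u)),\qquad\prod_u\theta_u\ge4^{-m}.
\]
\end{proposition}

\begin{proof}
Let $x(u,\cdot)$ be the probability distribution on the choices of $u$ that is proportional to $P(u,\cdot)$. Equation~\ref{eq:supply} gives $x(u,\cdot)\le P(u,\cdot)/\Nt_u$. By Equation~\ref{eq:share}, each link receives total probability at most $1$. If each node has a private copy of $\bot$, then $x$ is a fractional bipartite matching that saturates the nodes. The bipartite matching polytope is integral, so there is a random assignment $\pi$ with these marginals that never uses a link twice.

Put $\theta_u=x(u,\pi(u))$. The expectation of $\log_2(1/\theta_u)$ is the entropy of a distribution on at most $d_u+1$ points, so it is at most $d_u$. Some outcome therefore has $\sum_u\log_2(1/\theta_u)\le2m$.
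\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Starting from any node, follow the chosen links. Call the node \emph{slow} if this leads to a node that chose $\bot$, and \emph{fast} if it leads to a cycle of chosen links. These cycles are disjoint, and may have length one or two. If $\pi(u)$ leads to $v\ne u$, then $\theta_u\Nt_u\le\Nt_v$ by Equation~\ref{eq:share}. So every slow node has $\Nt_u\le M_0$, where $M_0=3n\cdot4^m$.

\medskip\noindent\textbf{Ordering the rows.}
Call a fast node that is not on a chosen cycle a \emph{tree node}. For each tree node $u$, use Proposition~\ref{prop:rows}(4) to select a row of $u$ that is non-zero on $\pi(u)$. Call it the \emph{leader} of $u$. Its multiplicity $\lambda_u$ lies between $\theta_u\Nt_u/(2d_u+1)$ and $\Nt_u$.

Form the union of the intervals $[\lambda_u,\Nt_u]$ and the set of all multiplicities. The rows whose multiplicities lie in one component $[\alpha,\beta]$ of this union form a block, with $\rho=\beta/\alpha$. Then
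\[
\prod_i\rho_i\le\prod_u\frac{2d_u+1}{\theta_u}=2^{O(k)}.
\]
List the blocks in decreasing order of multiplicity. Within a block, put the leaders first, in decreasing order of the number of chosen links from their node to its cycle.

The leader of $u$ is now the first row that is non-zero on $\pi(u)$. Indeed, rows in earlier blocks have multiplicity above $\Nt_u$, so they vanish there by Proposition~\ref{prop:rows}(3). The only other leader that can be non-zero there belongs to the other end of $\pi(u)$, and if it is in the same block then it comes later.

Call a row \emph{active} if all multiplicities in its block exceed $M_0$. The active rows form an initial part of the list, and they vanish on all links at slow nodes. There are $O(k)$ rows altogether, and each inactive row has multiplicity at most $2^{O(k)}n$. So the weighted sum of the active rows has $1$-norm at most $M=2^{O(k)}n$. If no row is active, the theorem follows at once from Propositions~\ref{prop:rows}(2) and~\ref{prop:core}(1).

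\medskip\noindent\textbf{Finding marked rows.}
Put every active leader into $S$. The leader of $u$ is marked, with the unit vector at $\pi(u)$ as witness.

For each chosen cycle $Z$, also put into $S$ every active row whose restriction to the links of $Z$ is outside the span of the restrictions of the earlier rows. These rows belong to nodes of $Z$, at most two to each node. They too are marked. If $Z$ is a loop, use its unit vector. Otherwise each restriction has at most two non-zero entries, each $\pm1$. For a vector $\varphi$ supported on $Z$, orthogonality to the earlier rows is then a system of equations of the forms $\varphi_\ell=0$ and $\varphi_\ell=\pm\varphi_{\ell'}$. Its solution space is spanned by vectors with entries in $\{-1,0,1\}$. One of these is not orthogonal to the row in question, and is a witness.

\medskip\noindent\textbf{Counting dimensions.}
If there are $z$ fast nodes, at most $z+k-1$ links have only fast ends, and exactly $z$ of these are chosen. The restrictions of the active rows to the chosen links have rank at most $|S|$: the link of a tree node contributes only if its leader is active, and each cycle contributes at most the number of rows it put into $S$. So the active rows have rank $r\le|S|+k-1$.

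A row of $u$ has Euclidean norm at most $\sqrt{2d_u}\le2\sqrt D$. Each node has at most two rows in $S$, so the product of the norms of the rows in $S$ is at most $\prod_u2d_u=2^{O(k)}$. By Proposition~\ref{prop:linear}, with $\nu=2\sqrt D$, the active multiplicities sum to at most $2^{O(k)}D^{k/2}n$. Adding the inactive multiplicities, the exceptional turns and the first flip proves the theorem.
\end{proof}

\section{A Counting Bound}\label{sec:count}

When $n/k$ is small, the threads have little room to store walls, and a different bound is stronger.

\begin{theorem}\label{thm:count}
Every branch vertex flips at most $2^{O(k)}(n/k)^k\,n^3$ times.
\end{theorem}

We will replace threads by counters and show that no state can repeat. There may be $3k$ counters, so we then reorder the turns to make all but $k$ of them predictable.

\begin{definition}
An \textbf{outer edge} is a core edge at a branch vertex, and an \textbf{agent} is an end of an outer edge. On a thread with at least three edges, the first and last interior vertices are its \textbf{gates}. A regular turn of a gate is an \textbf{export} if it gives to its outer edge, and an \textbf{import} if it gives to its other core edge. Such a thread is \textbf{live} if its weights are strictly monotone along it.
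\end{definition}

There are at most $6k$ outer edges and at most $8k$ agents.

\begin{proposition}\label{prop:windows}
After setting aside $O(n^2)$ steps, the ascent splits into $O(n^2)$ intervals, called \textbf{windows}, that contain no exceptional turns and in which all exports are on live threads.
\end{proposition}

\begin{proof}
Set aside the dates of the exceptional turns, and consider one of the at most $n+1$ remaining intervals. Let $e_1,\dots,e_j$ be a thread that is not live, with $j\ge3$ and weights $w_1,\dots,w_j$. Suppose its gate between $e_1$ and $e_2$ exports. Then $w_1<w_2$. As the thread is not live, $w_i\ge w_{i+1}$ for some $i\ge2$.

Sum the entries on $e_2,\dots,e_i$ over the turns dated in the interval. By Proposition~\ref{prop:core}(2), the gate never gives to $e_2$, the vertex between $e_i$ and $e_{i+1}$ never gives to $e_i$, and the vertices between them contribute non-negatively. Each export of the gate contributes $1$. So the gate has at most $3j$ exports, by Proposition~\ref{prop:turns}(3). Over all such gates this is $O(n)$ exports in the interval, and we set aside their dates too.
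\end{proof}

Fix a window. Orient each live thread so that its weights decrease, $w_1>\dots>w_j$. Only its first gate can import, and only its last gate can export.

\begin{proposition}\label{prop:counter}
A live thread with $j$ edges can be given an integer counter that stays in $[0,3j]$ throughout the window, falls by $1$ at each export, rises by $0$ or $1$ at each import, and is otherwise unchanged.
\end{proposition}

\begin{proof}
Sum the entries on $e_2,\dots,e_{j-1}$ over any subinterval of the window. An export contributes $1$, an import contributes $-1$, and all other turns contribute non-negatively. So exports exceed imports by at most $3j$.

Define the counter $q(\tau)$ after step $\tau$ to be the greatest excess of exports over imports in an interval $(\tau,\tau']$ within the window, allowing the empty interval. If step $\tau$ is an export, then $q(\tau-1)=q(\tau)+1$. If it is an import, then $q(\tau-1)=\max\{0,q(\tau)-1\}$. Otherwise $q(\tau-1)=q(\tau)$.
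\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Fix a branch vertex $b$ and a window. A \emph{state} consists of an integer $y_e$ for each outer edge, initially zero, and a value of each counter, initially as in Proposition~\ref{prop:counter}. To \emph{execute} a turn of an agent is to subtract $a_e$ from each $y_e$, and to change the counters by the amounts that the same turn changes them in Proposition~\ref{prop:counter}. Consider the potential
\[
\Phi=\sum_{e\text{ outer}}w_ey_e+\sum_{\text{live threads}}w_2\,q,
\]
where $q$ is the counter of the thread and $w_2$ is its second weight.

A turn of a branch vertex, or of the middle vertex of a two-edge thread, strictly lowers $\Phi$ by Proposition~\ref{prop:core}(2). On a live thread, an import changes $\Phi$ by at most $w_2-w_1<0$, and an export changes it by $w_j-w_2<0$. No other turn of a gate gives to an outer edge or changes a counter. So, in whatever order the turns are executed, $\Phi$ never rises and falls at each turn of $b$.

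\medskip\noindent\textbf{Reordering the turns.}
Call the outer edges and the live threads \emph{connections}, where a live thread connects its two gates. Each agent will execute its turns from the window in their original order, after which it is \emph{finished}. Its next turn is \emph{blocked}
\begin{itemize}
\item by an outer edge at that agent, if the agent at the other end has an unexecuted turn of earlier date;
\item by a live thread with $j$ edges, if the turn would move the counter out of $[0,3j]$.
\end{itemize}
In the second case, too, the agent at the other end has an unexecuted turn of earlier date. For otherwise that agent has executed all its earlier turns, and possibly some later ones. The later ones can only move the counter away from the limit that the blocked turn would cross, and that turn did not cross the limit in the original order.

Execute unblocked turns of agents other than $b$ for as long as possible. If $b$ is unfinished, record the state, execute the next turn of $b$, and repeat.

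Whenever a state is recorded, each unfinished agent other than $b$ has a blocking connection to an agent whose next turn is earlier. Choose one for each. The chosen connections form a tree on the unfinished agents, rooted at $b$. In particular, $b$ has the earliest unexecuted turn, so it is not blocked. The recorded states are distinct, because $\Phi$ falls between any two of them.

\medskip\noindent\textbf{Counting the recorded states.}
At most $8k$ executed turns finish an agent. Once one gate of a thread is finished, its counter is monotone and changes at most $3j$ more times. These events cut the execution into $O(n)$ phases. Within a phase, the set of unfinished agents is fixed, and so is each counter with a finished gate.

The executed turns at the two ends of an outer edge are exactly their turns in some initial part of the window. So $|y_e|\le3$ by Proposition~\ref{prop:turns}(3).

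The graph of agents and connections arises from the core by deleting and shortening paths, so its cyclomatic number is at most $k$. Hence at most $k$ connections between unfinished agents lie outside the blocking tree. Each counter in the tree is at one of its two limits.

We can therefore specify a recorded state in a given phase by the values $y_e$, a label ``empty'', ``full'' or ``free'' for each counter with unfinished gates, and the values of at most $k$ free counters. The threads have total length at most $2n$. By the inequality of arithmetic and geometric means, the number of possibilities is at most
\[
7^{6k}\cdot3^{3k}\cdot(1+6n/k)^k=2^{O(k)}(n/k)^k .
\]
Multiply by the $O(n)$ phases and the $O(n^2)$ windows, and add the steps set aside.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
If $\mu=\sqrt{\min\{k,\Delta\}}$, use Theorem~\ref{thm:det}. Otherwise $\mu=n/k<\sqrt k$, so $n^2<k^3=2^{O(k)}$, and we use Theorem~\ref{thm:count}. Either way, each branch vertex of each component flips at most $2^{O(k)}\mu^kn$ times. Propositions~\ref{prop:core}(4) and~\ref{prop:tree} extend this to every variable, and there are at most $n$ variables.
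\end{proof}

\section{Long Ascents in Cactus-Structured Instances}\label{sec:lower}

In this section we prove the lower bound. A \emph{cactus} is a connected graph in which each edge lies on at most one cycle. We will use a cactus to simulate the following kind of walk, with one cycle for each coordinate.

\begin{definition}
A \textbf{monotone walk} in $\{0,\dots,M\}^d$ is a sequence of points in which each step changes every coordinate by at most one, and along which some linear function strictly decreases. Its length is its number of steps.
\end{definition}

To find long monotone walks we use three published results.
\begin{description}
\item[(F1)] For every $p$ there is an invertible $p\times p$ matrix with entries in $\{0,1\}$ whose inverse has an entry of absolute value at least $p^{p/2}2^{-O(p)}$. This is due to \citet{AV}, building on \citet{Hastad}.
\item[(F2)] Any $j\le2p$ vectors in $\{-2,\dots,2\}^p$ can be given signs so that their sum has maximum norm $O(\sqrt{j\log(8p/j)})$. This is the discrepancy bound of \citet{Spencer85} for $4p$ sets on $j$ points, taking one set for each coordinate and non-zero value.
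\item[(F3)] Suppose every set of columns of a matrix $A$ has a signed sum of maximum norm at most $h$. Then any real vector $x$ can be rounded, each coordinate to its floor or ceiling, to a vector $z$ with $\|A(x-z)\|_\infty\le2h$ \citep{LSV}.
\end{description}
The matrices of Alon and V\~u were applied to a related problem about vectors in a box by \citet{BMMP}. The ordering step in the next proof is a standard use of discrepancy; compare \citet{Spencer86}.

\begin{proposition}\label{prop:walk}
There are constants $c_0>0$ and $C_0\ge1$ such that, for all integers $d\ge1$ and $M\ge C_0\sqrt d$, there is a monotone walk in $\{0,\dots,M\}^d$ of length at least $(c_0\sqrt d)^d$.
\end{proposition}

\begin{proof}
First, any list of at most $2p$ vectors in $\{-1,0,1\}^p$, with sum $v$, can be ordered so that every partial sum is within $O(\sqrt p)$ of the segment from $0$ to $v$, in maximum norm. To see this, pad the list with zeros until its length is a power of two, at most $4p$. Given $2j$ vectors, pair them and apply (F2) to the $j$ differences. This splits them into two lists of length $j$, each with sum within $O(\sqrt{j\log(8p/j)})$ of half the total. Order the two lists recursively and concatenate them. The errors for $j=1,2,4,\dots$ add up to $O(\sqrt p)$.

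For bounded $d$, a walk of one step suffices if $c_0$ is small. Otherwise put $r=\lceil\log_2(2d+1)\rceil$ and $p=d-r$, and take a matrix $A$ from (F1). Let $X$ be the greatest absolute value of an entry of $A^{-1}$, so $X\ge d^{d/2}2^{-O(d)}$. Permute the columns of $A$ so that such an entry lies in the first row of $A^{-1}$. Let $x$ be the column of $A^{-1}$ containing that entry, divided by the entry. Then
\[
x_1=1,\qquad\|x\|_\infty=1,\qquad\|Ax\|_\infty=1/X .
\]
For $\tau=0,\dots,\lfloor X\rfloor$, use (F2) and (F3) to round $\tau x$ to an integer vector $z^\tau$ with $\|Az^\tau\|_\infty=O(\sqrt p)$. The first entry of $z^{\tau+1}-z^\tau$ is $1$, and the others have absolute value at most $2$.

We can therefore move from $Az^\tau$ to $Az^{\tau+1}$ by one \emph{major} step, which adds the first column of $A$, followed by at most $2p$ \emph{minor} steps, which add or subtract other columns. The minor steps have a sum of norm $O(\sqrt p)$. Ordering them as above keeps the whole sequence within $O(\sqrt p)$ of the origin.

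Let $u$ be the first row of $A^{-1}$. At the current point $y$, the value $u\cdot y$ rises by one at each major step and is unchanged by minor steps. Append $r$ coordinates that record, in binary, the number of minor steps since the latest major step. That number is a linear function of the new coordinates, and is less than $2^r$. Adding it to $2^r\,u\cdot y$ gives a linear function that rises at every step. Negating the function and translating the points gives a monotone walk of length at least $\lfloor X\rfloor$.
\end{proof}

The next construction uses paths of decreasing weights, as in Example~6.2 of \citet{KCJ}, and cycles through a common vertex, as in the windmill of \citet{Windmill}. Our cycles are long enough to store numbers, and the common vertex adjusts them all at once.

\begin{example}[\textbf{A chain of hubs}]\label{ex:cactus}
Let $M,p\ge1$. For $i=1,\dots,s$, suppose we have a monotone walk of length $\Lambda_i\ge1$ in $\{0,\dots,M\}^{d_i}$, and put $k=\sum_id_i$.

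Take vertices $h_1,\dots,h_s$, called \emph{hubs}, and attach to $h_i$ a family of $d_i$ directed cycles, each with $2M+2$ edges. Add a directed path $Q_0$ of $2p+1$ edges ending at $h_1$, a directed path $Q_i$ of four edges from $h_i$ to $h_{i+1}$ for $0<i<s$, and a directed path $Q_s$ of $p$ edges starting at $h_s$. These paths and cycles meet only at hubs. The graph is a cactus of pathwidth two, with at most $7Mk+3p$ vertices, cyclomatic number $k$, and maximum degree $2\max_id_i+2$.

Along each path and cycle the weights fall by one from each edge to the next, and the last edge of $Q_s$ has weight $1$. We fix the remaining weights for $i=s,\dots,1$ in that order. After reflecting coordinates, perturbing and scaling, we may assume that the $i$th walk decreases $g\cdot y$ for a vector $g$ of positive integers. Let $\omega$ be the first weight of $Q_i$, and put
\[
B=d_i(2M+1)+\omega+1,\qquad A=B(\|g\|_1+1).
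\]
The last edge of the $j$th cycle at $h_i$ has weight $Bg_j$, the last edge of $Q_{i-1}$ has weight $A$, and $\eta_{h_i}=B-A$. All other unary coefficients are zero.

Say that $h_i$ \emph{rests at} $y\in\{0,\dots,M\}^{d_i}$ if it has value $+1$, its edges on $Q_{i-1}$ and $Q_i$ carry no wall, and its $j$th cycle has walls exactly on the first edge and on the $2y_j$ edges just before the last edge. Call the latter walls \emph{stored}. Initially every variable has value $+1$. We choose the signs of the coefficients $J_e$ so that each hub rests at the start of its walk, the first $2p$ edges of $Q_0$ carry walls, and the other paths carry none.
\end{example}

\begin{proposition}\label{prop:simulate}
The instance in Example~\ref{ex:cactus} has an ascent of length at least $p^2\prod_i(\Lambda_i/M)$.
\end{proposition}

\begin{proof}
A wall can be \emph{advanced} through a vertex other than a hub, onto a next edge that has no wall, by flipping that vertex. This gains $2$ by Equation~\ref{eq:gain}. So does removing a wall from the end of $Q_s$ by flipping the leaf.

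A hub $h_i$ resting at $y$ makes a \emph{move} to a point $y+\delta$ of the grid, with $\delta\in\{-1,0,1\}^{d_i}$, by performing the following routine twice. The move is either \emph{free} or \emph{powered}.
\begin{enumerate}
\item In each cycle with $\delta_j=1$, advance the wall on the first edge until it joins the stored walls. In each cycle with $\delta_j=-1$, advance every stored wall by one edge, so that the front one reaches the last edge.
\item If the move is powered, advance the foremost wall of $Q_{i-1}$ to its last edge.
\item Flip $h_i$.
\item If $i<s$, advance the new wall on $Q_i$ as far as possible short of the last edge. If $i=s$, advance it to the end and remove it.
\end{enumerate}
The table shows whether the first and last edges of cycle $j$ carry walls.
\[
\begin{array}{c|ccc|c}
\delta_j&\text{before first flip}&\text{before second flip}&\text{afterwards}&\text{change in stored walls}\\\hline
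1&(0,0)&(0,1)&(1,0)&+2\\
0&(1,0)&(0,1)&(1,0)&0\\
-1&(1,1)&(0,1)&(1,0)&-2
\end{array}
\]
So the hub ends resting at $y+\delta$. On the last edge of $Q_{i-1}$, a free move creates a wall and then removes it, while a powered move removes two walls.

By Equation~\ref{eq:gain}, half the gain of the first flip of the hub in a free move is at least
\[
-2B\,g\cdot\delta-d_i(2M+1)-\omega-A-(B-A)=1-2B(g\cdot\delta+1).
\]
This is positive whenever $g\cdot\delta\le-1$. A powered move adds $2A$, which makes it positive for every $\delta$. In both kinds of move, half the gain of the second flip is
\[
-d_i(2M+1)-\omega+A+(B-A)=1 .
\]

Let each hub repeat this programme: follow its walk using $\Lambda_i$ free moves, then return to the start using exactly $M$ powered moves, some of which may have $\delta=0$. Call $h_i$ \emph{ready} if its next move is free or if $Q_{i-1}$ carries at least two walls. Always move the ready hub of greatest index. Between moves, each path carries an even number of walls. So when $h_i$ moves, $Q_i$ carries none, and the routine can be carried out.

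This is an ascent, so it stops, and then no hub is ready. Let $S_i$ be the number of moves of $h_i$, and put $S_0=p$. Then $h_i$ has made $S_{i-1}$ powered moves, so
\[
S_i\ge\Lambda_i\big(1+\lfloor S_{i-1}/M\rfloor\big)\ge S_{i-1}\Lambda_i/M .
\]
Each move of $h_s$ includes at least $p$ flips on $Q_s$, which gives the result.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Put $\varepsilon=(28C_0)^{-2}$ and $\gamma=\lfloor\varepsilon\mu^2\rfloor$.

If $\gamma=0$, then $(c\mu)^k\le1/2$ for any $c\le\sqrt\varepsilon/2$. It is then enough that there is an instance on a path of $n$ vertices with an ascent of length $\binom{n+1}{2}$ \citep[Example~6.2]{KCJ}.

Otherwise $1\le\gamma\le k$. Split $k$ into $\lceil k/\gamma\rceil$ nearly equal parts $d_i$, so that $\gamma/4\le d_i\le\gamma$. Put $M=\lceil C_0\sqrt\gamma\rceil\le2C_0\sqrt\varepsilon\,\mu$. Since $\mu\le n/k$ and $\mu^2\le\Delta$, we have
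\[
7Mk\le n/2,\qquad2\gamma+2\le\Delta .
\]
In particular $n\ge14$. With $p=\lfloor n/6\rfloor\ge n/12$ and the walks from Proposition~\ref{prop:walk}, Example~\ref{ex:cactus} meets the restrictions on $n$, $k$ and $\Delta$.

Finally, $M\le4C_0\sqrt{d_i}\le(4C_0)^{d_i}$ and $d_i\ge\varepsilon\mu^2/8$. Hence $\Lambda_i/M\ge(c_1\mu)^{d_i}$ for an absolute constant $c_1>0$. Proposition~\ref{prop:simulate} gives an ascent of length at least $(c_1\mu)^kn^2/144$, and we take $c\le c_1/144$.
\end{proof}

\section{Thresholds for Local Search and Evolution}\label{sec:thresholds}

Write $L(n,k)$ for the greatest length of an ascent when degrees are unrestricted, so that $\mu=\min\{\sqrt k,n/k\}$.

\begin{theorem}\label{thm:thresholds}
Let $1\le k=k(n)\le n$. As $n\to\infty$:
\begin{enumerate}
\item $L(n,k)=O(n^2)$ if and only if $k=O(1)$;
\item $L(n,k)=n^{O(1)}$ if and only if $k=O(\log n/\log\log n)$;
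\item $L(n,k)=2^{o(n)}$ if and only if $k=o(n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each condition on $k$ is sufficient by the upper bound in Theorem~\ref{thm:main}. For necessity, note that $L(n,k)$ is non-decreasing in $k$. With $k'=\min\{k,\lfloor\sqrt n\rfloor\}$ we get $L(n,k)\ge(c\sqrt{k'})^{k'}n^2$, which gives (1) and (2). If $k\ne o(n)$, then for some fixed $0<\delta\le c/2$ we have $k\ge\delta n$ infinitely often. For large such $n$, applying the theorem to $\lfloor\delta n\rfloor$ gives $L(n,k)\ge2^{\lfloor\delta n\rfloor}$.
\end{proof}

For any fixed degree bound $\Delta\ge3$, the polynomial range widens to $k=O(\log n)$. This follows from Theorem~\ref{thm:main}, and is sharp because Example~7.2 of \citet{KCJ} has $4k+1$ variables, $k$ cycles, degree three and an ascent longer than $2^k$.

In the biological reading of \citet{KCJ}, variables are loci and the constraint graph is a gene-interaction network. Our upper bounds make no assumption about which beneficial mutation fixes next. So in a model where single beneficial mutations fix one at a time, a network of pairwise interactions with $O(\log n/\log\log n)$ independent cycles always leads to a local peak after polynomially many substitutions.

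\section{Conclusion}

The quadratic bound for trees is the first case of a general relationship between the cycles of a constraint graph and the length of its ascents. In the worst case, each independent cycle contributes a factor of order $\min\{\sqrt k,\sqrt\Delta,n/k\}$. Three questions remain open here.
\begin{enumerate}
\item What are the best constants? We have not optimised $c$ and $C$. When $\mu$ is bounded, Theorem~\ref{thm:main} does not identify the base of the exponential in $k$.
\item Can the longest ascent be estimated for each individual graph? Our upper bound applies to every graph, but we have shown it to be tight only for the worst graphs with given parameters.
\item How does the \emph{shortest} ascent to a local peak depend on the graph? The ascents in Section~\ref{sec:lower} need a carefully chosen order of flips. They do not settle the conjecture of \citet{KV} that treewidth two always allows a polynomial ascent to a local peak.
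\end{enumerate}

\end{document}
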